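# Unsplittable vehicle routing: ratio 8/3 for stochastic demands and 2.35 for known demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Xiao recently gave a 3-approximation for unsplittable vehicle routing with stochastic demands. For known demands they gave a $(2+\ln 2+\varepsilon)$-approximation, which Wang has since improved to $5/2$. We improve both records. For stochastic demands we give a randomized $8/3$-approximation that needs no knowledge of the distributions. For known demands we give a deterministic $2.35$-approximation.

## 1. Introduction

We are given a depot $r$, a set $V$ of $n$ clients, a symmetric metric $c$, and a vehicle of capacity $Q$ that can refill at $r$. Each client's demand must be served in one delivery.

In the *stochastic* problem, the demands $D_v\in\{0,\dots,Q\}$ are independent, $\Pr[D_v>0]>0$, and $D_v$ is revealed at the first visit to $v$. When demands are known in advance, the problem is the unsplittable capacitated vehicle routing problem (CVRP).

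Write $q_v=D_v/Q$, so that the capacity is 1. Let $\mathrm{opt}(q)$ be the minimum cost of a partition of $V$ into depot routes, each of demand at most 1. Every feasible policy visits all clients, so $\mathbb E[\mathrm{opt}(q)]$ is at most the expected cost of the best adaptive policy [9, Lemma 1].

### Previous results

Let $\alpha$ be the approximation ratio for metric TSP.

*Stochastic demands.* Gupta, Nagarajan and Ravi [5] obtained the ratio $\alpha+2$. Zhao and Xiao [8] obtained $\alpha+1.75$ by deferring service to large clients. The best stated ratio is 3, due to Zhao and Xiao [9], who construct a tour by weighted matroid parity. They also prove that 3 is optimal among policies that fix the client order and serve each client before visiting the next. Combining their tour with the deferral scheme of [8] gives $11/4$, although [9] does not state this.

*Known demands.* Friggstad, Mousavi, Rahgoshay and Salavatipour [4] obtained $\alpha+1+\ln2+\varepsilon$. The tour of [9] reduces this to $2+\ln 2+\varepsilon$. The best previous ratio is $5/2$, due to Wang [7].

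### New results

**Theorem 1.** There is a randomized polynomial-time policy for unsplittable deliveries that learns each demand only at the first visit and has expected cost at most $\frac83\,\mathrm{opt}(q)$ for every demand vector $q$. In particular, it is an $8/3$-approximation for stochastic demands, relative to the adaptive optimum.

**Theorem 2.** Unsplittable CVRP has a deterministic polynomial-time $2.35$-approximation.

The policy of Theorem 1 makes its first visits in a fixed order but defers some deliveries. By the lower bound of [9], a fixed-order policy must do so to beat 3. We do not improve the ratio 2 for splittable deliveries.

Theorem 1 follows the scheme of [4, 8], in which clients above a demand threshold are either served along the tour or served separately. There the threshold is $1/3$, so that the separate routes can be found by matching. We lower it to $1/4$ by using simplex matching.

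Theorem 2 rests on a new saving in tour partitioning. Each closed walk from the depot has unused reserve capacity, which pays a *rebate* if the walk serves a suitable block of clients. We extend the parity construction of [9] so that it chooses the walks and these blocks together. Blocks of small clients come from quota trees. Wang [7] also uses quota trees, for the different purpose of filling the route of a large client, and we borrow his encoding of demands by copies.

## 2. Notation and cited tools

Put $h_v=2c(r,v)$ and $x^+=\max(x,0)$. For client weights $f$, write $f(S)=\sum_{v\in S}f_v$. Let $\tau(S)$ be the cost of a cheapest closed walk from $r$ through $S$.

Fix an optimal solution $\mathcal C$ in which each route is nonempty and visits exactly its own clients, once each. We identify a route $C$ with its client set. Its cost is $c(C)$, and we put
$$H(C)=\max_{v\in C}h_v\le c(C).$$

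Besides weighted matching and bipartite matching duality, we use three published results. Each gives a deterministic polynomial-time algorithm.

**(T1) Weighted graphic matroid parity** (Iwata and Kobayashi [6]). Let the edges of a multigraph be partitioned into pairs, called *lines*, with rational weights. A *parity basis* is a set of lines whose edges form a spanning tree of every component. If a parity basis exists, one of minimum weight can be found.

**(T2) Simplex matching** (Anshelevich and Karagiozova [1]). Consider a hypergraph with edges of sizes 2 and 3 and nonnegative costs $\ell$. Suppose that for every edge $uvx$, the edges $uv$, $vx$, $ux$ exist and
$$\ell(uv)+\ell(vx)+\ell(ux)\le2\ell(uvx).$$
If a perfect matching exists, one of minimum cost can be found.

**(T3) Quota trees** (Chaudhuri, Godfrey, Rao and Talwar [2]; see [3, Theorem 3.3]). Fix $\varepsilon>0$. Given a finite metric and an integer $k$, one can find a tree on at least $k$ points whose cost is at most $1+\varepsilon$ times that of a shortest path on $k$ points. The cited statement prescribes the endpoints of the path, so we try all pairs. Zero distances are allowed; see [7, Section 2].

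## 3. Two building blocks

### 3.1 Partitioning with a reserve

A *break at $v$* is a round trip from $v$ to the depot to refill, made just before or just after serving $v$. It costs $h_v$. The following is the $\delta$-tank lemma of [4], in the form we need.

**Lemma 1.** Let $0<\delta\le\frac12$ and $P=1-\delta$, and let the *offset* $a$ be uniform in $[0,P)$. A sequence of clients with demands at most $\frac12$ can be cut into pieces by breaks so that:

1. the first piece, which may be empty, has demand at most $a$, and every other piece has demand at most 1;
2. the expected number of breaks at $v$ is $\bigl(q_v+(q_v-\delta)^+\bigr)/P$;
3. the breaks at $v$ depend only on $a$ and the demands up to and including $v$.

*Proof.* Lay out the demands as consecutive half-open intervals starting at 0. Place marks at $a,a+P,a+2P,\dots$. Each interval contains at most one mark.

If the interval of $v$ contains a mark, break before $v$. If that mark is more than $\delta$ beyond the start of the interval, also break after $v$. These events have probabilities $q_v/P$ and $(q_v-\delta)^+/P$. This proves 2 and 3.

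The first piece lies in $[0,a]$. Every other piece is a single client or lies in $[x-\delta,x+P]$ for some mark $x$. This proves 1. ∎

### 3.2 Anchored walks

An *anchor* $A$ consists of a nonempty client set $V_A$, a tree $T_A$ containing $V_A$, and a number $b_A$. Its *value* is
$$\Gamma_A=b_A-2c(T_A).$$
The *trivial anchor* at $v$ has $V_A=\{v\}$, a one-vertex tree, and $b_A=0$.

An *anchoring* of $\mathcal C$ gives each route $C$ an anchor $A_C$ and a client $v_C\in C\cap V_{A_C}$. Different routes must receive different anchors.

**Lemma 2.** Given the metric and a list of anchors that includes all trivial anchors, one can compute in polynomial time a set of *active* anchors and a closed walk $Z_A$ from $r$ for each active $A$, with the following properties.

1. Each $Z_A$ consists of an outward part, a middle part and a return part. The middle part visits $V_A$. Every client is visited by the outward or return part of some walk.
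2. For every anchoring of $\mathcal C$,
$$\sum_{A\text{ active}}\bigl(c(Z_A)-b_A\bigr)\le\sum_{C\in\mathcal C}\bigl(2c(C)-h_{v_C}-\Gamma_{A_C}\bigr).$$

*Proof.* We extend the construction of [9]. Let $Y$ contain two copies of each client, at that client's location. Our multigraph has a component $G_1$ on $Y\cup\{r_1\}$ and a component $G_2$ on $Y\cup\{r_2\}$. For each anchor $A$ it also has two components $K_A^1$ and $K_A^2$, each with two vertices.

The lines are listed below. Each line contributes its own two edges, so parallel edges occur.

| Line | Edges | Weight |
|---|---|---|
| link line, for distinct $x,y\in Y$ | $xy$ in $G_1$ and $xy$ in $G_2$ | $2c(x,y)$ |
| depot line, for distinct $x,y\in Y$ | $r_1x$ and $r_1y$ | $h_x+h_y$ |
| end line $(A,i,x)$, for $i\in\{1,2\}$ and $x$ a copy of a client of $V_A$ | $r_2x$ and an edge of $K_A^i$ | $-(h_x+\Gamma_A)/2$ |
| idle line of $A$ | an edge of $K_A^1$ and an edge of $K_A^2$ | $0$ |

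*From an anchoring to a basis.* Cut each route $C$ at $v_C$ into two paths from the depot. Let them end at the two copies $v_C^1,v_C^2$ of $v_C$, and replace every other client by its two copies in succession.

Select the depot line for the first edges of the two paths, the link lines for their other edges, and the end lines $(A_C,1,v_C^1)$ and $(A_C,2,v_C^2)$. Select the idle line of every unused anchor.

The selected links partition $Y$ into paths, each joined once to $r_1$ and once to $r_2$. Each $K_A^i$ receives exactly one edge. So this is a parity basis, and its weight is the right-hand side in property 2.

*From a basis to walks.* Compute a minimum-weight parity basis by (T1). For each $A$, it contains either the idle line or exactly one end line for each $i\in\{1,2\}$. In the second case call $A$ active.

The selected links form a forest on $Y$. Each of its components has exactly one selected edge to $r_1$ and exactly one to $r_2$. Adding the edge to $r_1$ turns the component into a tree $F$ containing the depot. Let $x$ be the vertex of $F$ joined to $r_2$. Doubling the edges of $F$ outside the depot-to-$x$ path gives a walk from $r$ to $x$ that visits all of $F$. Its cost is at most $2c(F)-h_x/2$.

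The two end lines of an active anchor $A$ give two such walks, both ending in $V_A$. Join their ends by a walk through all of $T_A$, of cost at most $2c(T_A)$. This is $Z_A$. Each forest component is used exactly once. Hence property 1 holds, and $\sum_A(c(Z_A)-b_A)$ is at most the weight of the basis. ∎

Now use only trivial anchors, and anchor each route at its farthest client. Concatenating and shortcutting the walks recovers the tour $T$ of [9]. It depends only on the metric and satisfies
$$c(T)\le\sum_{C\in\mathcal C}\bigl(2c(C)-H(C)\bigr).\tag{1}$$

## 4. Stochastic demands: proof of Theorem 1

Call a client set *feasible* if its demand is at most 1. Define
$$\ell(S)=\begin{cases}\tau(S),&|S|\le2,\\ \tau(S)+\frac12\max_{v\in S}h_v,&|S|=3,\end{cases}$$
with $\ell(\emptyset)=0$.

**Lemma 3.** Let $U$ be a set of clients with known demands. In polynomial time one can find feasible routes serving $U$ whose cost is at most $\sum_{S\in\mathcal P}\ell(S)$ for every partition $\mathcal P$ of $U$ into feasible sets of size at most 3.

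*Proof.* Let $S=\{u,v,x\}$, with cheapest route $r,u,v,x,r$. Since $c(u,x)\le c(u,v)+c(v,x)$,
$$\begin{aligned}\ell(uv)+\ell(vx)+\ell(ux)&=h_u+h_v+h_x+c(u,v)+c(v,x)+c(u,x)\\&\le2\tau(S)+h_v\le2\ell(S).\end{aligned}$$
Subsets of feasible sets are feasible. So the hypergraph of feasible pairs and triples satisfies the hypothesis of (T2).

Take two copies of this hypergraph, and join the two copies of each client $v$ by an edge of cost $2h_v=2\ell(\{v\})$. Every partition $\mathcal P$ gives a perfect matching of twice its $\ell$-cost. Conversely, a perfect matching gives two partitions of $U$ whose $\ell$-costs add up to its cost.

Compute a minimum-cost perfect matching and use the cheaper of its two partitions. Since $\tau\le\ell$, the claim follows. ∎

**The policy.**

1. Compute the tour $T$ of (1). Choose $\theta$ uniformly from $\{\frac14,\frac12\}$.
2. Follow $T$, starting with a full vehicle. Defer each client whose observed demand exceeds $\theta$. Serve the others, making the breaks of Lemma 1 with $\delta=\frac14$.
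3. After returning to the depot, serve the deferred clients by Lemma 3.

By Lemma 1(3), step 2 uses only demands already observed. The offset can be drawn uniformly from the points $(i+\frac12)/(4Q)$ with $0\le i<3Q$, which gives the same probabilities. So the policy runs in polynomial time.

**Analysis.** Fix $q$. Call $v$ *heavy* if $q_v>\frac14$ and *light* otherwise. Let $B_C$ be the set of heavy clients of $C\in\mathcal C$. Then $|B_C|\le3$. Beyond $c(T)$, the expected costs are as follows.

- A light client costs $\frac43q_vh_v$, for either value of $\theta$.
- If $\theta=\frac12$, a heavy client costs at most $\frac{8q_v-1}{3}h_v$. For $q_v\le\frac12$ this is Lemma 1. For $q_v>\frac12$, the client's own route costs $h_v\le\frac{8q_v-1}{3}h_v$.
- If $\theta=\frac14$, the heavy clients together cost at most $\sum_C\ell(B_C)$, by Lemma 3.

Averaging over $\theta$, the expected total cost is at most
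$$c(T)+\sum_{v\text{ light}}\tfrac43q_vh_v+\sum_{v\text{ heavy}}\bigl(\tfrac43q_v-\tfrac16\bigr)h_v+\tfrac12\sum_{C\in\mathcal C}\ell(B_C).$$

Consider a route $C$, and write $L=c(C)$, $H=H(C)$ and $j=|B_C|$. Every coefficient of $h_v$ above is nonnegative, and $q(C)\le1$. By (1), the terms belonging to $C$ sum to at most
$$2L-H+\Bigl(\frac43-\frac j6\Bigr)H+\frac{\ell(B_C)}2=2L+\frac{2-j}{6}H+\frac{\ell(B_C)}2 .$$

| $j$ | bound on $\ell(B_C)$ | bound on the excess over $2L$ |
|---|---|---|
| 0 | $0$ | $H/3$ |
| 1 | $H$ | $2H/3$ |
| 2 | $L$ | $L/2$ |
| 3 | $L+H/2$ | $L/2+H/12$ |

Since $H\le L$, the excess is always at most $2L/3$. Summing over $\mathcal C$ proves Theorem 1. ∎

## 5. Known demands: proof of Theorem 2

From now on $\delta=\frac13$ and $P=\frac23$. Call $v$ *small* if $q_v\le\frac13$ and *big* otherwise. Define its *weight* and *price* by
$$w_v=\begin{cases}\frac32q_v,&v\text{ small},\\ \min\{1,\,3q_v-\frac12\},&v\text{ big},\end{cases}\qquad p_v=w_vh_v .$$
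For $q_v\le\frac12$, the price is the expected cost of the breaks at $v$ in Lemma 1. For $q_v>\frac12$, it is the cost of a separate route to $v$.

### 5.1 A rebate on each closed walk

A *block* $X$ is a set of one of the following three kinds, with *rebate* $b(X)$.

- The empty set, with $b(X)=0$.
- One big client $u$, with $b(X)=g_uh_u$, where $g_u=\min\{\frac12,\frac32(1-q_u)\}$.
- A nonempty set of small clients with $w(X)\le1$, with $b(X)=\min\{\frac12,w(X)\}\cdot\min_{v\in X}h_v$.

**Lemma 4.** Let a closed walk $Z$ from $r$ visit the clients of a set $S$ in an order in which a block $X\subseteq S$ is consecutive. In polynomial time one can find feasible routes serving $S$ of total cost at most
$$c(Z)+p(S)-b(X).$$

*Proof.* Serve each client of $S\setminus X$ with demand above $\frac12$ by its own route, and remove it from the sequence. If $X=\emptyset$, apply Lemma 1 to the rest.

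Otherwise fix a number $m\in[0,\frac23]$, specified below. Draw $a$ uniformly from $[0,\frac23)$ and let $a'=(m-a)\bmod\frac23$, which is also uniform. Apply Lemma 1 with offset $a$ to the clients before $X$, read backwards from $X$. Apply it with offset $a'$ to the clients after $X$, read forwards. So far the expected cost is $c(Z)+p(S\setminus X)$.

Only the central piece can be infeasible. It consists of a left part of demand at most $a$, the block $X$, and a right part of demand at most $a'$. There are two events:

- the *short* event $a+a'=m$, of probability $\frac32m$;
- the *long* event $a+a'=m+\frac23$, of probability $1-\frac32m$.

In every case below $m+q(X)\le1$, so the central piece is feasible in the short event. We show that repairing the long event has expected cost at most $p(X)-b(X)$.

*Case 1: $X=\{u\}$ with $\frac13<q_u\le\frac12$.* Take $m=\frac43-2q_u$. In the long event $a+a'=2(1-q_u)$, so $u$ fits with one of the two parts. One break at $u$ separates it from the other part. The long event has probability $3q_u-1=w_u-g_u$.

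*Case 2: $X=\{u\}$ with $q_u>\frac12$.* Take $m=\min\{\frac13,1-q_u\}$. In the long event $a+a'\le1$, so it suffices to serve $u$ by its own route. The long event has probability $1-g_u=w_u-g_u$.

*Case 3: $X$ consists of small clients and $q(X)\le\frac13$.* Take $m=\frac23$. The long event has probability zero, and $p(X)\ge b(X)$.

*Case 4: $X$ consists of small clients and $\frac13<q(X)\le\frac23$.* Take $m=1-q(X)$. Lay out the demands of $X$ in order on $[0,q(X))$. In the long event $a>m$, so the point $1-a$ lies in the interval of some $v\in X$. Break just before $v$. The left piece then has demand at most $a+(1-a)=1$. The right piece has demand at most
$$a'+q(X)-(1-a-q_v)=\tfrac23+q_v\le1.$$
Let $\pi_v$ be the probability that this break is at $v$. Then $\pi_v\le\frac32q_v=w_v$ and $\sum_v\pi_v=1-\frac32m=w(X)-\frac12$. Therefore
$$p(X)-\sum_{v\in X}\pi_vh_v=\sum_{v\in X}(w_v-\pi_v)h_v\ge\tfrac12\min_{v\in X}h_v=b(X).$$

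This proves the bound in expectation. The outcome changes at only polynomially many values of $a$, which are determined by the partial sums of the demands. Try one value of $a$ in each resulting interval and keep the best outcome. ∎

### 5.2 Grouping the small clients

Fix $\varepsilon=1/1000$. A *group* is an anchor $A$ for which $V_A$ is a block of small clients and $b_A=b(V_A)$.

**Lemma 5.** One can compute in polynomial time groups of positive value, with disjoint client sets, that have the following property. For a small client $v$, let $\Gamma_v$ be the value of its group, or 0 if it has none. Let $S$ be a nonempty set of small clients that lies on a path of length at most $\Lambda$ and satisfies $h_v\ge t\ge0$ for all $v\in S$. Then
$$\max_{v\in S}\Gamma_v\ \ge\ t\min\{\tfrac12,w(S)\}-2\Lambda-\varepsilon(t+2\Lambda).\tag{2}$$

*Proof.* We proceed in rounds. Let $U$ be the set of small clients not yet in a group.

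For each $t'\in\{h_v:v\in U\}$, form a metric with $\lfloor nw_v/\varepsilon\rfloor$ colocated copies of each $v\in U$ satisfying $h_v\ge t'$. Apply (T3) to this metric for every possible quota $k\ge1$.

Each returned tree gives a tree of no greater cost on a client set $X_0$ with $w(X_0)\ge k\varepsilon/n$. Delete clients from $X_0$ one at a time until its weight is at most 1, keeping the tree unchanged. Small clients have weight at most $\frac12$, so the remaining set $X$ has $w(X)\ge\min\{\frac12,w(X_0)\}$. This gives a candidate group.

If some candidate has positive value, select one of maximum value, remove its clients from $U$, and start a new round. Otherwise stop. There are at most $n+1$ rounds.

To prove (2), consider the first round in which a client of $S$ is removed, or the last round if there is none. In this round $S\subseteq U$, and every candidate has value at most $\max_{v\in S}\Gamma_v$. Put
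$$k=\sum_{v\in S}\lfloor nw_v/\varepsilon\rfloor,\qquad\text{so that}\qquad k\varepsilon/n\ge w(S)-\varepsilon.$$
If $k=0$, the right-hand side of (2) is nonpositive and we are done.

Otherwise consider the candidate for this $k$ and $t'=\min_{v\in S}h_v$. Its tree costs at most $(1+\varepsilon)\Lambda$. Its rebate is at least $t(\min\{\frac12,w(S)\}-\varepsilon)$. So its value is at least the right-hand side of (2). ∎

### 5.3 The algorithm

Compute the groups of Lemma 5. Form a graph on the big clients with an edge $uv$ whenever $q_u+q_v\le1$, of weight
$$\mu(uv)=\tfrac34(p_u+p_v)-\tau(\{u,v\}).$$
Let $M_1$ be a maximum-weight matching in this graph, and let $M_0=\emptyset$. Perform the following run for $i=0$ and for $i=1$, and return the cheaper solution.

1. Serve each pair of $M_i$ by its own route.
2. Apply Lemma 2 to all of $V$, with the following anchors:
   - the trivial anchors, whose block is empty;
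   - the groups, whose block is $V_A$;
   - for each big client $u\notin V(M_i)$, a one-vertex anchor with block $\{u\}$ and $b_A=g_uh_u$.
3. Assign the block of each active anchor $A$ to the middle part of $Z_A$. Assign every other client outside $V(M_i)$ to one visit on an outward or return part.
4. Apply Lemma 4 to each walk $Z_A$ and its assigned clients.

The blocks are pairwise disjoint and avoid $V(M_i)$. Each active block is consecutive in the service order of its walk. So both runs give feasible solutions in polynomial time.

### 5.4 Charging the cost to optimal routes

Fix a run $i$. Form a bipartite multigraph between the routes of $\mathcal C$ and the anchors. For every $v\in C\cap V_A$, it has an edge $CA$ of weight $h_v+\Gamma_A\ge0$. Let $W$ be the maximum weight of a matching.

Any matching extends to an anchoring by adding trivial anchors. Lemmas 2 and 4 therefore give
$$\mathrm{cost}_i\le2\,\mathrm{opt}-W+p(V\setminus V(M_i))+\sum_{uv\in M_i}\tau(\{u,v\}).\tag{3}$$

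By bipartite matching duality, there are numbers $z_C,y_A\ge0$ with total $W$ such that
$$z_C+y_A\ge h_v+\Gamma_A\qquad\text{for all }v\in C\cap V_A.$$
An anchor that is not a group is adjacent to only one route. We move its dual value to that route. Then $y$ is supported on the groups, and
$$z_C\ge H(C),\qquad z_C\ge(1+g_u)h_u\quad\text{for all big }u\in C\setminus V(M_i).\tag{4}$$

For a small client $v\in C$, define
$$\hat h_v=\min\{h_v,\ z_C-\Gamma_v\},\qquad\text{and put}\qquad R_C=\sum_{v\in C\text{ small}}w_v\hat h_v .$$
If $v$ belongs to a group $A$, then $y_A\ge h_v-\hat h_v$. Otherwise $\hat h_v=h_v$ by (4). Every group has weight at most 1, so
$$\sum_Ay_A\ge\sum_{v\text{ small}}w_v(h_v-\hat h_v).$$

Let $B_C$ now denote the set of big clients of $C$, so $|B_C|\le2$. Substituting the last inequality and the definition of $\mu$ into (3) gives
$$\mathrm{cost}_i\le2\,\mathrm{opt}+\sum_{C\in\mathcal C}\bigl(R_C+p(B_C)-z_C\bigr)-\tfrac14p(V(M_i))-\mu(M_i).$$
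The sets $B_C$ of size two form a matching. Hence
$$\mu(M_1)\ge\sum_{C:\,|B_C|=2}\bigl(\tfrac34p(B_C)-c(C)\bigr).$$

Using superscripts to indicate the run, we conclude that $\mathrm{cost}_i\le2\,\mathrm{opt}+\sum_CE_i(C)$, where
$$\begin{aligned}
E_0(C)&=R_C^0+p(B_C)-z_C^0,\\
E_1(C)&=R_C^1+p(B_C)-z_C^1-\tfrac14p(B_C\cap V(M_1))-\mathbf 1_{|B_C|=2}\bigl(\tfrac34p(B_C)-c(C)\bigr).
\end{aligned}$$
The cheaper run costs at most $\frac23\mathrm{cost}_0+\frac13\mathrm{cost}_1$. Theorem 2 therefore follows once we prove
$$\tfrac23E_0(C)+\tfrac13E_1(C)\le0.35\,c(C)\qquad\text{for every }C\in\mathcal C.\tag{5}$$

### 5.5 The small clients of a route

Fix $C$. Write $L=c(C)$ and $H=H(C)$, and let $\sigma\le\frac32$ be the total weight of the small clients of $C$.

**Lemma 6.** In either run, $R=R_C$ and $z=z_C$ satisfy
$$R\le\sigma H,\tag{6}$$
$$R\le z+0.35L,\tag{7}$$
$$R\le\tfrac13z+0.35L+(\sigma-\tfrac34)^+z.\tag{8}$$

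*Proof.* For $t>0$, let $S_t$ be the set of small clients of $C$ with $\hat h_v>t$, and put $\omega(t)=w(S_t)\le\sigma$. Then
$$R\le\int_0^H\omega(t)\,dt.$$
This gives (6), and it settles the case $H=0$. Assume $H>0$.

Fix $0<t\le H$ and an integer $k\ge1$, and suppose $\omega(t)>0$. All clients of $S_t$ are at distance more than $t/2$ from the depot. So the part of $C$ between the first and the last of them has length at most $L-t$.

Divide this part into $k$ intervals of equal length. One interval contains a subset of $S_t$ of weight at least $\omega(t)/k$. Every $v\in S_t$ satisfies $\Gamma_v\le z-\hat h_v<z-t$. Apply (2) to this subset with $\Lambda=(L-t)/k$. Since $t+2\Lambda\le2L$, we get
$$z-t\ \ge\ t\min\Bigl\{\frac12,\frac{\omega(t)}k\Bigr\}-\frac{2(L-t)}k-2\varepsilon L .$$
With $N_k=kz+2(1+k\varepsilon)L$, this reads
$$\min\Bigl\{\frac k2,\omega(t)\Bigr\}\le\frac{N_k}t-(k+2).\tag{9}$$
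Inequality (9) also holds when $\omega(t)=0$, because $t\le H\le\min\{z,L\}$.

For $\lambda>0$, use the bound $k/2$ on $(0,He^{-\lambda}]$ and the bound (9) on $[He^{-\lambda},H]$. This yields
$$\int_0^H\min\Bigl\{\frac k2,\omega(t)\Bigr\}dt\le\lambda N_k+\Bigl(\Bigl(\frac{3k}2+2\Bigr)e^{-\lambda}-(k+2)\Bigr)H.\tag{10}$$

*Proof of (7).* Take $k=3$ and $\lambda=0.17$, so that $e^{-\lambda}<0.844$. Since $\omega\le\frac32$ and $H\le z$,
$$R\le0.17\,(3z+2.006L)+0.486H\le z+0.35L.$$

*Proof of (8).* Take $k=1$ and $\lambda=0.103$, so that $e^{-\lambda}<0.9022$. We have
$$\omega(t)\le\min\{\tfrac12,\omega(t)\}+\tfrac14\mathbf 1_{\omega(t)>1/2}+(\sigma-\tfrac34)^+.$$
By (9), $\omega(t)>\frac12$ implies $t\le\frac27N_1$. Integrating and using (10),
$$R\le\bigl(0.103+\tfrac1{14}\bigr)(z+2.002L)+0.1577H+(\sigma-\tfrac34)^+H.$$
Here $0.103+\frac1{14}<0.1745$. Moreover $0.1745\cdot2.002<0.35$ and $0.1745+0.1577<\frac13$. Together with $H\le z$, this gives (8). ∎

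### 5.6 Proof of (5)

Write $B=B_C$ and $E_i=E_i(C)$.

**No big client.** In both runs $E_i=R-z\le0.35L$, by (7).

**Two big clients.** Both demands are below $\frac23$, so $g_u=\frac12$ for $u\in B$. From $w_u\le3q_u-\frac12$ and $q(C)\le1$ we get $w(B)+2\sigma\le2$. By (6) and (4), in run $i$,
$$z-R\ \ge\ (1-\sigma)z\ \ge\ \sum_{u\in B}\frac{w_u}2\,z\ \ge\ \tfrac34p(B)-\tfrac14p(B\cap V(M_i)).$$
The last step uses $z\ge\frac32h_u$ for $u\notin V(M_i)$ and $z\ge h_u$ for $u\in V(M_i)$.

It follows that $E_0\le\frac14p(B)$ and $E_1\le L-\frac12p(B)$. Hence $\frac23E_0+\frac13E_1\le\frac13L$.

**One big client $u$, with $q_u>\frac23$.** This client is in no matching edge. We have $w_u=1$ and $\sigma\le g_u<\frac12$. By (6) and (4), in both runs
$$E_i\le g_uH+\frac z{1+g_u}-z\le\frac{g_u^2}{1+g_u}H\le\frac L4.$$

**One big client $u$, with $q_u\le\frac23$.** Here $g_u=\frac12$. Put $d=(\sigma-\frac34)^+$. Since $w_u\le1$ and
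$$w_u+2\sigma\le3q_u-\tfrac12+3(1-q_u)=\tfrac52,$$
we have $w_u\le1-2d$.

In run $i$ we have $E_i=R+w_uh'-z$, where $h'=\frac34h_u$ if $u\in V(M_i)$ and $h'=h_u$ otherwise. Whenever $h'\le\frac23z$, inequality (8) gives
$$E_i\le\tfrac13z+0.35L+dz+\tfrac23(1-2d)z-z\le0.35L.$$
By (4), the condition $h'\le\frac23z$ holds if $u\notin V(M_i)$. It also holds if $u\in V(M_i)$ and $h_u\le\frac89H$.

It remains to treat the case $u\in V(M_1)$ and $h_u>\frac89H$. By (6) and (4),
$$E_0\le\sigma H+\bigl(w_u-\tfrac32\bigr)h_u,\qquad E_1\le\sigma H+\tfrac34w_uh_u-H.$$
Therefore
$$2E_0+E_1\le(3\sigma-1)H+\bigl(\tfrac{11}4w_u-3\bigr)h_u.$$
The coefficient of $h_u$ is negative. Using $h_u>\frac89H$, $\sigma\le\frac34+d$ and $w_u\le1-2d$, we obtain
$$2E_0+E_1\le\Bigl(3\sigma+\frac{22}9w_u-\frac{11}3\Bigr)H\le\Bigl(\frac{37}{36}-\frac{17}9d\Bigr)H\le1.05\,L.$$

This proves (5) in every case and completes the proof of Theorem 2. ∎
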